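\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Embeddings in joins of ascendant solvable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every countable periodic locally nilpotent group embeds in a $2$-generated group which is the join of two ascendant metabelian subgroups. Hence a group generated by ascendant solvable subgroups need not be locally solvable. This answers a question asked by B.~I.~Plotkin in 1969 (Kourovka Notebook, Problem 3.44). There are also counterexamples that are residually finite $p$-groups, and torsion-free ones in which the two subgroups have derived length at most $3$. The number of generators, the number of subgroups and the derived length $2$ are all as small as possible: a group generated by one ascendant solvable subgroup and any family of ascendant nilpotent subgroups is shown to be locally solvable.
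\end{abstract}

\section{Introduction}

The subject of this paper is the class of groups generated by their ascendant solvable subgroups. We show that such a group can be very far from locally solvable, even if it has two generators and is the join of just two ascendant metabelian subgroups. It may then contain any prescribed countable periodic locally nilpotent group, for instance a nontrivial perfect one. We also show that nothing of this kind happens once the hypotheses are tightened slightly.

A subgroup $H$ of $G$ is \emph{ascendant} if there is a chain $(H_\beta)_{\beta\le\alpha}$ of subgroups, indexed by ordinals, such that $H_0=H$, $H_\alpha=G$, each $H_\beta$ is normal in $H_{\beta+1}$, and $H_\lambda=\bigcup_{\beta<\lambda}H_\beta$ for limit ordinals $\lambda$. The chain is called an \emph{ascending series} of \emph{length} $\alpha$. Repeated terms are allowed. If $\alpha$ is finite, then $H$ is \emph{subnormal}.

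Two classical results suggest that a join of ascendant solvable subgroups ought to be locally solvable. The first concerns nilpotent subgroups in place of solvable ones (see \cite[Section 12.1]{Rob}).

\smallskip
{\bf Theorem} (K.~A.~Hirsch, B.~I.~Plotkin). Every group $G$ has a normal locally nilpotent subgroup $\rho(G)$ which contains all ascendant locally nilpotent subgroups of $G$.
\smallskip

The second concerns subnormal subgroups in place of ascendant ones.

\smallskip
{\bf Theorem} (S.~E.~Stonehewer \cite{St}; see also J.~E.~Roseblade \cite{Ros}). A group generated by finitely many subnormal solvable subgroups is solvable.
\smallskip

The closest negative result known to us is P.~Hall's example of a product of two normal locally solvable subgroups which is not locally solvable (see \cite[Section 8.1]{RobFC}, and also \cite{BKN}). It does not settle the ascendant case, since it does not ask for the generators to lie in ascendant subgroups that are solvable. Our groups have this extra property and also exhibit Hall's phenomenon (Remark~\ref{re:hall}).

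Our method comes from embedding theorems of a different kind. B.~H.~Neumann and H.~Neumann \cite{NN} stored the generators of a countable group in one element of a Cartesian wreath product, placing them along a sparse sequence so that commutators of shifts recover them. V.~A.~Roman'kov \cite{Rom} combined this device with discrete differentiation and integration in the base group, including the integration of periodic functions. In this way he embedded every finitely generated solvable group of derived length $l$ in a $4$-generated one of derived length at most $l+1$. We use both devices.

The obstacle in our problem is the following. If $x$ lies in an ascendant subgroup $H$, then repeated commutation with $x$ takes every element of the group into $H$. So, outside the solvable group $H$, iterated discrete derivatives have to vanish, and they never do so on the finitely supported functions that the Neumanns' construction produces. We therefore repeat each term of the sparse sequence periodically, with periods that are growing powers of a prime, as in a Toeplitz sequence. Commutators of shifts are then periodic functions, on which the shifts act nilpotently. The price is that every stored generator comes close to infinitely many others. We pay it by first passing to a generating sequence in which each term commutes with almost all the rest.

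We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The derived subgroup of $G$ is $G'$, the letter $p$ always denotes a prime, and $\F_p$ is the field of order $p$.

Let $E$ be a group and $Q$ an abelian group. The \emph{Cartesian wreath product} $E\Wr Q$ is the semidirect product $D\rtimes Q$, where the \emph{base group} $D$ consists of all functions $Q\to E$ under pointwise multiplication, and $\varphi^q(z)=\varphi(qz)$. Usually $Q$ will be free abelian with basis $s,t$. We then regard the elements of $D$ as functions on $\Z^2$, so that
\begin{equation}\label{eq:shift}
\varphi^{s^it^j}(k,l)=\varphi(k+i,\,l+j).
\end{equation}
The commutator $[\varphi,t]=\varphi^{-1}\varphi^t$ is the discrete derivative of $\varphi$ in the second variable.

\section{Main results}

B.~I.~Plotkin asked the following question in the third issue (1969) of the Kourovka Notebook. It is listed as unsolved in the 2026 edition \cite[Problem 3.44]{Kour}.

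\smallskip
\emph{Suppose that a group is generated by its ascendant soluble subgroups. Is it necessarily locally soluble?}
\smallskip

The answer is negative, by the next theorem.

\begin{theorem}\label{th:1}
Let $A$ be a countable locally finite $p$-group. Then $A$ embeds in a $2$-generated group $G=\langle x,y\rangle$ with the following properties.
\begin{enumerate}
\item There are metabelian subgroups $H\ni x$ and $K\ni y$, each joined to $G$ by an ascending series of length $\omega+1$.
\item Each of $H$ and $K$ is an extension of an elementary abelian $p$-group by an infinite cyclic group.
\item $G'$ is a locally finite $p$-group and $G/G'\simeq\Z^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:2}
\begin{enumerate}
\item There is a $2$-generated group which is the join of two ascendant metabelian subgroups and has a nontrivial perfect subgroup. In particular, it is not locally solvable.
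\item For every $p$ there is a nonsolvable $2$-generated group which is the join of two ascendant metabelian subgroups and is residually a finite $p$-group.
\item There is a nonsolvable torsion-free $2$-generated group which is the join of two ascendant solvable subgroups of derived length at most $3$.
\end{enumerate}
\end{corollary}

All primes can be treated at once.

\begin{theorem}\label{th:3}
Every countable periodic locally nilpotent group embeds in a $2$-generated group which is the join of two ascendant metabelian subgroups.
\end{theorem}

\begin{corollary}\label{co:4}
A countable periodic perfect group embeds in a finitely generated group generated by ascendant metabelian subgroups if and only if it is locally nilpotent.
\end{corollary}

We do not know whether Theorem~\ref{th:3} holds without the word ``periodic''. Our last theorem gives a positive answer to Plotkin's question in a case that lies just below these examples.

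\begin{theorem}\label{th:5}
A group generated by one ascendant locally solvable subgroup and any family of ascendant locally nilpotent subgroups is locally solvable.
\end{theorem}

\begin{corollary}\label{co:6}
Let $G=\langle H,K\rangle$ be finitely generated and nonsolvable, where $H$ and $K$ are ascendant solvable subgroups. Then neither $H$ nor $K$ is locally nilpotent, and they cannot both be joined to $G$ by ascending series of length at most $\omega$. Thus in Theorem~\ref{th:1} the derived length cannot be lowered for either subgroup, and $\omega+1$ cannot be replaced by $\omega$.
\end{corollary}

\section{Proof of Theorem \ref{th:1}}\label{se:3}

We begin with three auxiliary statements. The first one uses the periodic discrete integral of a constant function, as in \cite[Section 5]{Rom}.

\begin{lemma}\label{le:7}
Every countable locally finite $p$-group $A$ embeds in $B'$ for some countable locally finite $p$-group $B$.
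\end{lemma}

\begin{proof}
List the elements of $A$ as $u_1,u_2,\dots$, with repetitions allowed, and put $B_0=A$. Given $B_{n-1}\ge A$, let $\langle b\rangle$ be a cyclic group of the same order as $u_n$. Put $B_n=B_{n-1}\Wr\langle b\rangle$, and identify $B_{n-1}$ with the subgroup of constant functions. The function $\varphi(b^i)=u_n^i$ is well defined and $[\varphi,b]=u_n$. Each $B_n$ is a countable locally finite $p$-group, so $B=\bigcup_nB_n$ is as required.
\end{proof}

Call a sequence $a_1,a_2,\dots$ in a group \emph{almost commuting} if each $a_m$ commutes with $a_n$ for all but finitely many $n$. For a group $E$ generated by a given sequence of this kind, put
$$E^\circ=\langle\, [a_m,a_n] : m<n\,\rangle .$$
No normal closure is taken here.

\begin{lemma}\label{le:8}
Let $B$ be a countable locally finite $p$-group. There is a locally finite $p$-group $E$, generated by an almost commuting sequence $a_1,a_2,\dots$ with $a_n^p=1$ for all $n$, such that $B'$ embeds in $E^\circ$.
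\end{lemma}

\begin{proof}
Let $S=\F_pB$ be the group algebra and $R$ its augmentation ideal, so that $S=\F_p+R$. Choose a sequence $r_1,r_2,\dots$ in which every element of $R$ occurs infinitely often.

Let $\Gamma_0$ be the directed graph with vertices $o,v_1,v_2,\dots,w_1,w_2,\dots$ and the following labelled edges. The edges
$$\cdots\to w_2\to w_1\to o\to v_1\to v_2\to\cdots$$
have label $1$, and for each $n$ there is an edge $v_n\to w_n$ with label $r_n$. Form $\Gamma$ by dividing every edge of $\Gamma_0$ in two with a new vertex. The first half keeps the old label and the second half gets the label $1$.

We work with matrices over $S$ indexed by the vertices of $\Gamma$. For $i\ne j$ and $c\in S$, let $e_{ij}(c)$ be the elementary matrix with entry $c$ in position $(i,j)$. Then $e_{ij}(c)e_{ij}(c')=e_{ij}(c+c')$, and
\begin{equation}\label{eq:st}
[e_{ij}(c),e_{jk}(c')]=e_{ik}(cc')\quad\text{for distinct } i,j,k.
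\end{equation}
Let $a_1,a_2,\dots$ be the matrices $e_{ij}(c)$, one for each edge $i\to j$ of $\Gamma$, where $c$ is the label of the edge. Let $E$ be the group they generate. We have $a_n^p=1$. Edges without a common vertex give commuting matrices, and every vertex lies on finitely many edges. So the sequence is almost commuting.

Any finitely many of the $a_n$ lie in a group $\mathrm{GL}_k(\F_pB_1)$, where $B_1\le B$ is finite. The augmentation ideal of $\F_pB_1$ is finite and nilpotent, so reduction modulo this ideal has a finite $p$-group as its kernel. The reduction kills the matrices of the first halves of the edges $v_n\to w_n$. The remaining edges of $\Gamma$ contain no oriented cycle, so their matrices are unitriangular for a suitable ordering of the vertices. Hence $E$ is a locally finite $p$-group.

By \eqref{eq:st}, $E^\circ$ contains $e_{ij}(c)$ for every edge $i\to j$ of $\Gamma_0$ with label $c$. By \eqref{eq:st} again, it contains $e_{ij}(c)$ whenever $\Gamma_0$ has a directed path from $i$ to $j$, without repeated vertices, whose labels have product $c$. So for $m\ge n$ it contains
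$$e_{ov_n}(1),\qquad e_{v_no}(r_m),\qquad e_{ow_m}(r_m),\qquad e_{w_mv_n}(1),$$
and also the commutator $e_{ov_n}(r_m)$ of the last two. Therefore, for $v\in\{v_1,v_2\}$, the group $E^\circ$ contains $e_{ov}(c)$ for all $c\in S$ and $e_{vo}(r)$ for all $r\in R$.

Let $b\in B$ and $r=b-1$. In the rows and columns $o,v$ we have Whitehead's identity
$$\begin{pmatrix}1&0\\-rb^{-1}&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\r&1\end{pmatrix}
\begin{pmatrix}1&-b^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}.$$
Thus, in the rows and columns $o,v_1,v_2$, the group $E^\circ$ contains
$$[\diag(b_1,b_1^{-1},1),\ \diag(b_2,1,b_2^{-1})]=\diag([b_1,b_2],1,1)$$
for all $b_1,b_2\in B$. These matrices generate a copy of $B'$.
\end{proof}

\begin{lemma}\label{le:9}
Let $J$ and $P$ be subgroups of a group. Suppose that $P$ is the union of a chain $1=Y_0\le Y_1\le\cdots$ of subgroups normalized by $J$, and that each semidirect product $Y_m\rtimes (J/C_J(Y_m))$ is nilpotent. Then there is an ascending series of length $\omega$ from $J$ to $JP$.
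\end{lemma}

\begin{proof}
Let $m\ge1$. The subgroup $Z=C_J(Y_m)$ is normal in $JY_m$. The quotient $JY_m/Z$ is an image of $Y_m\rtimes(J/Z)$, so it is nilpotent. Since $Z\le JY_{m-1}$, the subgroup $JY_{m-1}$ is subnormal in $JY_m$. Putting these finite series end to end gives the required one.
\end{proof}

We now turn to the main construction. Let $E$ be any locally finite $p$-group generated by an almost commuting sequence $a_1,a_2,\dots$ with $a_n^p=1$. Choose a nondecreasing function $\nu$ on the nonnegative integers such that $\nu(0)=0$, $\nu(k)\ge k$, and
\begin{equation}\label{eq:nu}
[a_m,a_n]=1\quad\text{whenever } m\le k \text{ and } n>\nu(k).
\end{equation}
For $n\ge1$ put
$$N_n=p^{\nu(n)+1},\qquad \Omega_n=p^n+N_n\Z .$$
So $\Omega_n$ is the $n$th term of the sparse sequence $p,p^2,p^3,\dots$, repeated with period $N_n$. Note that $N_n\ge4$, and that $N_m$ divides $N_n$ for $m\le n$. Every element of $\Omega_n$ has $p$-adic valuation exactly $n$. Hence the sets $\Omega_n$ are pairwise disjoint, and
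\begin{equation}\label{eq:far}
|k-k'|\ge p^m\quad\text{if } k\in\Omega_m,\ k'\in\Omega_n,\ m<n.
\end{equation}

Let $Q$ be free abelian with basis $s,t$, and let $W=E\Wr Q$ have base group $D$. Define $f\in D$ by
$$f(k,l)=\begin{cases}a_n&\text{if } k,l\in\Omega_n,\\ 1&\text{if there is no such } n.\end{cases}$$
For $m\ge0$ we write $f=f_{\le m}f_{>m}$. Here $f_{\le m}$ agrees with $f$ on the sets $\Omega_n\times\Omega_n$ with $n\le m$, $f_{>m}$ agrees with $f$ on those with $n>m$, and both are trivial elsewhere. Our group is
\begin{equation}\label{eq:G}
G=\langle x,y\rangle,\qquad x=t,\quad y=sf.
\end{equation}

It is convenient to find the ascendant subgroups in a larger group. For $m\ge1$ let $E_m=\langle a_1,\dots,a_m\rangle$, and let $P_m$ be the group of functions $\Z^2\to E_m$ having period $N_m$ in both variables. The groups $P_1\le P_2\le\cdots$ are finite $p$-groups normalized by $Q$, and $f_{\le m}\in P_m$. By \eqref{eq:nu},
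\begin{equation}\label{eq:cent}
(f_{>\nu(m)})^q \text{ centralizes } P_m \text{ for all } q\in Q.
\end{equation}
So $f^q$ conjugates $P_m$ into $P_{\nu(m)}$. As $f^p=1$, it follows that $f^q$ normalizes $P=\bigcup_mP_m$. Put
$$L=\langle P,\ f^q : q\in Q\rangle,\qquad \tilde G=LQ .$$
Then $P$ and $L$ are normal in $\tilde G$, and $G\le\tilde G$.

For $i\in\Z$ let $\kappa(i)$ be the number of integers $n\ge1$ with $p^n\le2|i|$. Define
$$h_i=(f_{>\nu(\kappa(i))})^{s^i},\qquad U=\langle h_i^{t^j} : i,j\in\Z\rangle,\qquad \tilde H=U\langle t\rangle .$$
From the definitions,
\begin{equation}\label{eq:hi}
h_i\in Pf^{s^i}\ \text{ for all } i,\qquad h_i=f^{s^i}\ \text{ if } 2|i|<p.
\end{equation}
In particular $f=h_0\in U$, and $L=PU$.

\begin{lemma}\label{le:10}
At each point of $\Z^2$ the values of the functions $h_i^{t^j}$ commute with one another. Hence $U$ is an elementary abelian $p$-group and $\tilde H$ is metabelian.
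\end{lemma}

\begin{proof}
Suppose that the values of $h_i^{t^j}$ and $h_{i'}^{t^{j'}}$ at $(k,l)$ do not commute. Then there are $m$ and $n$ with $[a_m,a_n]\ne1$ and
$$k+i\in\Omega_m,\quad m>\nu(\kappa(i)),\qquad k+i'\in\Omega_n,\quad n>\nu(\kappa(i')).$$
By symmetry we may assume $m<n$. We have $m>\kappa(i)$. Also $m>\kappa(i')$, since otherwise \eqref{eq:nu} would give $[a_m,a_n]=1$. So $p^m>2|i|$ and $p^m>2|i'|$, whence $|i-i'|<p^m$. This contradicts \eqref{eq:far}.
\end{proof}

\begin{lemma}\label{le:11}
The group $P$ is the union of a chain $X_1\le X_2\le\cdots$ of finite $p$-groups normalized by $\tilde H$, and each $\tilde H/C_{\tilde H}(X_m)$ is a finite $p$-group.
\end{lemma}

\begin{proof}
Let $X_m=\langle\varphi^u:\varphi\in P_m,\ u\in U\rangle$. Since $t$ normalizes $P_m$ and $U$, the group $\tilde H$ normalizes $X_m$. We claim that $X_m\le P_{\nu(m)}$.

Each generator $h_i^{t^j}$ of $U$ is a shift of some $f_{>r}$. Write it as $h'h''$, where $h'$ retains the values $a_n$ with $n\le\nu(m)$ and $h''$ retains those with $n>\nu(m)$. Then $h'\in P_{\nu(m)}$, and $h''$ centralizes $P_m$ by \eqref{eq:nu}. By Lemma~\ref{le:10}, all these factors, taken over all generators, commute with one another. So every $u\in U$ has the form $u''u'$, where $u''$ centralizes $P_m$ and $u'\in P_{\nu(m)}$. For $\varphi\in P_m$ we get $\varphi^u=\varphi^{u'}\in P_{\nu(m)}$, as claimed.

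Thus $X_m$ is a finite $p$-group, and $\bigcup_mX_m=P$. The subgroup $U$ is a normal $p$-subgroup of $\tilde H$, and $t^{N_{\nu(m)}}$ centralizes $X_m$. So $\tilde H$ induces a $p$-group of automorphisms on $X_m$.
\end{proof}

\begin{lemma}\label{le:12}
There is an ascending series of length $\omega+1$ from $\tilde H$ to $\tilde G$.
\end{lemma}

\begin{proof}
Lemmas~\ref{le:9} and~\ref{le:11} give a series of length $\omega$ from $\tilde H$ to $\tilde HP$. Since $L=PU$, we have $\tilde HP=L\langle t\rangle$, and this subgroup is normal in $\tilde G$.
\end{proof}

It remains to recover $E^\circ$ from $x$ and $y$. Their commutator is the discrete derivative of $f$:
$$d=[y,x]=y^{-1}y^t=f^{-1}f^t .$$
Explicitly,
\begin{equation}\label{eq:d}
d(k,l)=\begin{cases}a_n^{-1}&\text{if } k\in\Omega_n,\ l\in\Omega_n,\\ a_n&\text{if } k\in\Omega_n,\ l+1\in\Omega_n,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

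\begin{lemma}\label{le:13}
\begin{enumerate}
\item $d^{y^ix^j}=d^{s^it^j}$ for all $i,j\in\Z$.
\item Let $m<n$ and $[a_m,a_n]\ne1$. Then there is $q\in Q$ such that the constant function with value $[a_m,a_n]$ is a product of $Q$-conjugates of $[d,(d^q)^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f(k,l)\ne1$, so that $l\in\Omega_n$ and $f(k,l)=a_n$ for some $n$. Then $l+1$ is prime to $p$ and lies in no $\Omega_m$. By \eqref{eq:d}, $d(k+i,l)$ is a power of $a_n$ for every $i$. Hence $f$ commutes with every $d^{s^i}$, and $(d^{s^i})^y=d^{s^{i+1}}$ for all $i\in\Z$. This proves (1).

(2) By \eqref{eq:nu} we have $n\le\nu(m)$. Put $i=p^n-p^m$, $q=s^it^{i+1}$ and $c=[d,(d^q)^{-1}]$. Then
$$c(k,l)=[\,d(k,l),\ d(k+i,\,l+i+1)^{-1}\,].$$

Suppose that $c(k,l)\ne1$. Then $k\in\Omega_{m'}$ and $k+i\in\Omega_{n'}$ for some $m',n'$ with $[a_{m'},a_{n'}]\neq1$. In particular $m'\ne n'$. Put $\mu=\min(m',n')$. Then $\max(m',n')\le\nu(\mu)$ by \eqref{eq:nu}, and
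$$p^n-p^m\equiv p^{n'}-p^{m'}\pmod{N_\mu}.$$
The right side has $p$-adic valuation $\mu$, which is smaller than that of $N_\mu$. So the left side has valuation $\mu$ too, and $\mu=m$. Both sides now have absolute value less than $p^{\nu(m)}\le N_m/2$, so they are equal. Hence $m'=m$ and $n'=n$.

By \eqref{eq:d} there are $\alpha,\beta\in\{0,1\}$ with $l+\alpha\in\Omega_m$ and $l+i+1+\beta\in\Omega_n$. Subtracting gives $1+\beta-\alpha\equiv0\pmod{N_m}$. As $N_m\ge4$, we get $\alpha=1$ and $\beta=0$. So $k+i$ and $l+i+1$ lie in $\Omega_n$, that is,
$$(k,l)\in(p^m,\,p^m-1)+N_n\Z^2 .$$

Conversely, at every point of this coset we have $d(k,l)=a_m$ and $d(k+i,l+i+1)=a_n^{-1}$. Thus $c$ equals $[a_m,a_n]$ on one coset of $N_n\Z^2$ and is trivial elsewhere. The product of the functions $c^{s^kt^l}$, $0\le k,l<N_n$, is the required constant function.
\end{proof}

We can now finish the proof of Theorem~\ref{th:1}. By Lemma~\ref{le:13}(1), $G$ contains the $Q$-invariant subgroup $\langle d^q:q\in Q\rangle$. By Lemma~\ref{le:13}(2), this subgroup contains all constant functions with values in $E^\circ$. So $E^\circ$ embeds in $G$.

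Interchanging $s$ with $t$, and the two arguments of every function, defines an automorphism $\sigma$ of $W$. It fixes $f$ and maps $P$ onto itself, so it maps $\tilde G$ onto itself. The subgroup $\tilde K=\tilde H^\sigma=U^\sigma\langle s\rangle$ contains $s$ and $f$, and hence $y$. Put
$$H=G\cap\tilde H,\qquad K=G\cap\tilde K .$$
Then $x\in H$ and $y\in K$. Intersecting the series of Lemma~\ref{le:12} and its image under $\sigma$ with $G$ gives ascending series of length $\omega+1$ from $H$ and from $K$ to $G$. Moreover $H=(G\cap U)\rtimes\langle x\rangle$ and $K=(G\cap U^\sigma)\rtimes\langle y\rangle$. With Lemma~\ref{le:10}, this proves (1) and (2).

The group $G$ has two generators and maps onto $Q\simeq\Z^2$ with kernel $G\cap L$. Therefore $G'=G\cap L$. The group $L=PU$ is an extension of one locally finite $p$-group by another, so it is a locally finite $p$-group. This proves (3).

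So far $E$ was arbitrary. By Lemmas~\ref{le:7} and~\ref{le:8} it can be chosen so that $A$ embeds in $E^\circ$, and then $A$ embeds in $G$. \qed

\begin{remark}\label{re:hall}
The normal subgroup $\tilde HP$ of $\tilde G$ is the union of the solvable groups $\tilde HX_m$, and similarly for $\tilde KP$. So $G$ is the product of the two normal locally solvable subgroups $G\cap\tilde HP$ and $G\cap\tilde KP$.
\end{remark}

\medskip\noindent{\bf Proof of Corollary \ref{co:2}.}
(1) Apply Theorem~\ref{th:1} to McLain's group \cite{McL}, which is generated by the matrices $e_{\alpha\beta}(1)$ over $\F_p$ for rational $\alpha<\beta$. It is a countable locally finite $p$-group, and it is perfect by \eqref{eq:st}.

(2) Let $E$ be the group generated by the matrices $a_n=e_{n,n+1}(1)$ over $\F_p$, $n\ge1$. Take $\nu(n)=n+1$ for $n\ge1$, and let $G$ be the group \eqref{eq:G}. We have shown that $G$ is the join of two ascendant metabelian subgroups and contains $E^\circ$. The matrices $[a_n,a_{n+1}]=e_{n,n+2}(1)$ with $n$ odd generate a copy of $E$. Since $E$ contains the unitriangular groups of all degrees, $G$ is not solvable.

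Taking the upper left corner of size $m+1$ is a homomorphism $E\to E_m$. It fixes $a_1,\dots,a_m$ and kills the other $a_n$. It induces an endomorphism of $W$ which fixes $Q$ and sends $f$ to $f_{\le m}$, and so maps $G$ into $P_mQ$. The kernels of these endomorphisms intersect trivially. For $r>\nu(m)$ the subgroup $Q^{p^r}$ is central in $P_mQ$, and the quotient is a finite $p$-group. These central subgroups also intersect trivially. Hence $G$ is residually a finite $p$-group.

(3) Write the group from (1) as $F/R$, where $F$ is free of rank $2$. The group $F/R'$ is torsion-free \cite{Hig} and nonsolvable. It is generated by the preimages of $H$ and $K$, which are ascendant and have derived length at most $3$. \qed

\section{Proof of Theorem \ref{th:3}}

A countable periodic locally nilpotent group $A$ is the restricted direct product of countable locally finite $p$-groups $A_p$, one for each prime (see \cite[Section 12.1]{Rob}). Carry out the construction of Section~\ref{se:3} for every $A_p$, and mark the resulting objects with a superscript $(p)$.

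Let $E$ be the Cartesian product of the groups $E^{(p)}$, and put $W=E\Wr Q$. The base group of $W$ is the Cartesian product of the groups $D^{(p)}$. Define
$$f=(f^{(p)})_p,\qquad h_i=(h_i^{(p)})_p,$$
and let $P$ be the \emph{restricted} direct product of the groups $P^{(p)}$. It is normalized by $Q$ and $f$. As before, put
$$L=\langle P,\ f^q:q\in Q\rangle,\quad \tilde G=LQ,\quad U=\langle h_i^{t^j}:i,j\in\Z\rangle,\quad \tilde H=U\langle t\rangle,$$
and let $G=\langle x,y\rangle$ with $x=t$ and $y=sf$.

By Lemma~\ref{le:10}, applied to each component, $U$ is abelian. By \eqref{eq:hi}, the elements $h_i$ and $f^{s^i}$ differ only in the finitely many components with $p\le2|i|$, and there they differ by elements of $P^{(p)}$. So again $h_0=f$ and $L=PU$. In particular,
\begin{equation}\label{eq:LP}
L'\le P .
\end{equation}

Let $Y_m$ be the direct product of the groups $X_m^{(p)}$ with $p\le m$. These finite groups form a chain with union $P$. The group $\tilde H$ normalizes $X_m^{(p)}$ and acts on it through $\tilde H^{(p)}$. By Lemma~\ref{le:11}, the group $Y_m\rtimes(\tilde H/C_{\tilde H}(Y_m))$ therefore embeds in a direct product of finitely many finite groups of prime power order. So it is nilpotent. By Lemma~\ref{le:9}, $\tilde H$ is ascendant in $\tilde HP=L\langle t\rangle$, and hence in $\tilde G$.

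The automorphism $\sigma$ which interchanges the two directions again fixes $f$ and preserves $\tilde G$. Thus $G\cap\tilde H$ and $G\cap\tilde H^\sigma$ are ascendant metabelian subgroups of $G$ containing $x$ and $y$ respectively.

It remains to embed $A$. We have $d=[y,x]=(d^{(p)})_p$. Lemma~\ref{le:13}(1), applied to each component, shows that $G$ contains the $Q$-invariant subgroup $D_0=\langle d^q:q\in Q\rangle$ of $L$. Fix $p$ and $q\in Q$. By \eqref{eq:LP}, the element $c=[d,(d^q)^{-1}]$ lies in $P$. So it has finitely many nontrivial components, and their orders are pairwise coprime. Hence its $p$-component is a power of $c$ and lies in $D_0$. By Lemma~\ref{le:13}(2), $D_0$ contains all constant functions with values in $(E^{(p)})^\circ$, and so it contains a copy of $A_p$ inside $D^{(p)}$. As $p$ varies, these copies generate a group isomorphic to $A$. \qed

\medskip\noindent{\bf Proof of Corollary \ref{co:4}.}
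Sufficiency is Theorem~\ref{th:3}. Conversely, let $G$ be a finitely generated group generated by ascendant metabelian subgroups. Their derived subgroups are abelian and ascendant, so they lie in $\rho(G)$. Hence $G/\rho(G)$ is generated by ascendant abelian subgroups. It is therefore locally nilpotent, and so nilpotent. Every perfect subgroup of $G$ then lies in $\rho(G)$ and is locally nilpotent. \qed

\section{Proof of Theorem \ref{th:5}}

Let $G$ be the given group, $H$ the ascendant locally solvable subgroup, and $N=\rho(G)$. Then $G=HN$. Every finitely generated subgroup of $G$ lies in some $G_0=\langle X,Y\rangle$, where $X\subseteq H$ and $Y\subseteq N$ are finite. We have $G_0=(H\cap G_0)(N\cap G_0)$, and $H\cap G_0$ is ascendant in $G_0$. So it suffices to prove the following statement.

\begin{lemma}\label{le:15}
Let $G=HN$ be finitely generated, where $N$ is normal and locally nilpotent, and $H$ is ascendant and locally solvable. Then $G$ is solvable.
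\end{lemma}

\begin{proof}
Let $(H_\beta)_{\beta\le\alpha}$ be an ascending series from $H$ to $G$. We use induction on $\alpha$. The case $\alpha=0$ is clear. If $\alpha$ is a limit ordinal, then $G=H_\beta$ for some $\beta<\alpha$, because $G$ is finitely generated, and the induction hypothesis applies.

Let $\alpha=\beta+1$ and $M=H_\beta$. Then $M$ is normal in $G$ and $M=H(M\cap N)$. The quotient $G/M$ is a finitely generated image of $N$, so it is nilpotent. If we show that $M$ is finitely generated, then $M$ is solvable by induction, and hence so is $G$.

Write $G=\langle X,Y\rangle$ with $X\subseteq H$ and $Y\subseteq N$ finite and $Y=Y^{-1}$. The subgroup $J=\langle Y,\,Y^x:x\in X\rangle$ of $N$ is finitely generated and nilpotent. So $M\cap J$ is finitely generated, and so is $M_0=\langle X,\,M\cap J\rangle$. For $x\in X$ and $y\in Y$ we have
$$[x,y]=(y^{-1})^xy\in M\cap J,$$
whence $x^y\in M_0$. Also $y$ normalizes $M\cap J$. Thus $\langle Y\rangle$ normalizes $M_0$, and $G=M_0\langle Y\rangle$. It follows that $M=M_0(M\cap\langle Y\rangle)=M_0$.
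\end{proof}

This completes the proof of Theorem~\ref{th:5}.

\medskip\noindent{\bf Proof of Corollary \ref{co:6}.}
If $H$ or $K$ were locally nilpotent, then $G$ would be solvable by Theorem~\ref{th:5}. In a finitely generated group, an ascending series of length at most $\omega$ reaches the whole group after finitely many steps. So if both $H$ and $K$ had such series, they would be subnormal, and $G$ would be solvable by Stonehewer's theorem. \qed

\end{document}
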